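\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}

\def\ZZ{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}
\def\cO{{\mathcal O}}
\def\cX{{\mathcal X}}
\def\tilcX{{\widetilde{\mathcal X}}}
\def\ocM{{\overline{\mathcal M}}}
\def\Ig{{\rm Ig}}
\def\sm{{\rm sm}}
\def\lam{\lambda}
\def\veps{\varepsilon}
\def\into{\hookrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title{Rigidity of torsion-stabilized curves of level $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma=(\ZZ/p\ZZ)^2$ and let $\cX(p)$ be the closure of the modular curve $Y(p)$ in $\ocM_{1,\Gamma}$. Temkin proved that $\cX(p)$ is the blowup of the Katz--Mazur model at the supersingular points, that its boundary is an snc divisor, and that it classifies $\Gamma$-equivariant stable curves subject to two explicit conditions. We give a short proof, uniform in $p$, which needs neither a classification of the degenerate curves nor their deformation theory. Over any strictly henselian ring, a curve satisfying the two conditions is determined by its Drinfeld level structure and, in the supersingular case, by one point of $\PP^1$. These are the data of a point of the blowup.
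\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Colliding torsion points}

\subsubsection{Two integral models}
The $p$-torsion points of an elliptic curve collide in characteristic $p$, and an integral model of $Y(p)$ has to account for this. The model $\tilcX(p)$ of Katz and Mazur \cite{KM} allows the collisions and records a Drinfeld level structure. The model $\cX(p)$ of Temkin \cite{Tem} keeps the points apart by adding rational components to the curve. It is the closure of $Y(p)$ in the stack $\ocM_{1,\Gamma}$ of stable genus-1 curves with marked points indexed by $\Gamma=(\ZZ/p\ZZ)^2$. Its prototype, which corresponds to $p=2$, is the compactification by Abramovich and Oort \cite{AO} of the space of double covers of $\PP^1$ with four branch points.

\subsubsection{The modular description}
The main theorem of \cite{Tem} identifies $\cX(p)$ with the blowup of $\tilcX(p)$ at the supersingular points and describes its boundary. It also describes the functor of points: these are the $\Gamma$-equivariant curves satisfying two conditions. Condition $(\phi_p)$ asks that the marked points induce a Drinfeld level structure on the semistable core. Condition $(\flat)$ asks that $\Gamma$ act trivially on $\Pic^0$ and preserve certain vector fields on the components.

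The proof in \cite{Tem}, which is the only earlier one we know, lists the geometric points of the functor and shows that each of them can be smoothed. It then bounds the tangent spaces type by type, using equivariant deformation theory, with further arguments over $\ZZ/p^2\ZZ$ and for $p=2$. This yields regularity, and the blowup is recognized by factoring a birational morphism of regular surfaces.

\subsubsection{Rigidity}
We replace these steps by one uniqueness statement, proved by rebuilding the curve from its core one layer at a time. A new rational component is given by an equation $x=\pi t$, where $x$ is a coordinate on the previous layer and $\pi$ lies in the base ring. An automorphism of this chart which fixes the previous layer and the section $t=0$ is a scaling $t\mapsto at$, and $(\flat)$ forces $a=1$. So the action of the stabilizer $H\subseteq\Gamma$ of the component is determined by the values of $t$ at the marked points indexed by a basis of $H$. These values matter only up to a common factor. Thus a cyclic $H$ contributes no parameter, while $H=\Gamma$, which occurs only over supersingular points, contributes a point of $\PP^1$. This point is the coordinate on the blowup. It follows that the functor embeds into the blowup, and the properness of $\cX(p)$ finishes the proof.

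\begin{rem}
(i) The theorem and the two conditions are due to Temkin. The chart $x=\pi t$ is the local form of Knudsen's stabilization \cite{Knu}, and it is used in \cite[\S4.2]{Tem} to compute vector fields. Recording a collision by ratios of coordinates is the idea behind the screens of Fulton and MacPherson \cite{FM}. The closest analogue of our argument is in the thesis of Puttick \cite{Put}, who recovers stable genus-0 curves over $\FF_q$-schemes, marked equivariantly by a finite vector space, from points of projective spaces by induction along a flag.

(ii) No result of \cite{Tem} is used below. Like that paper, we rely on the classical description of $\tilcX(p)$, including its regularity.
\end{rem}

\subsection{Overview of the paper}
In \S\ref{modelsec} we define $\cX(p)$ and extend the translation action of $\Gamma$ to its universal curve. In \S\ref{localsec} we construct the chart $x=\pi t$ and express the vector fields and the marked points in it. In \S\ref{mainsec} we state the two conditions, prove the uniqueness statement (Lemma~\ref{keylem}) and deduce Temkin's theorem (Theorem~\ref{mainth}). Remark~\ref{wordingrem} adjusts two points in its original wording. The appendix states the classical results that we quote.

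\subsection{Conventions}

\subsubsection{The base}
The prime $p$ is arbitrary and $\gamma_1,\gamma_2$ is the standard basis of $\Gamma$. Moduli spaces are Deligne--Mumford stacks over $\ZZ$. A \emph{strict local ring} of a scheme or a stack is its strict henselization at a geometric point. The letter $R$ always denotes a strictly henselian local ring, not necessarily noetherian or reduced, with maximal ideal $m$ and residue field $k$.

\subsubsection{Genus-1 curves}
A prestable genus-1 curve over $k$ consists of a \emph{core}, which is a smooth genus-1 curve or a polygon, and of rational trees, called \emph{tails}, attached at smooth points of the core. The \emph{depth} of a component is its distance from the core in the dual graph. For a prestable genus-1 curve $E$ over any base, $E\to E_0$ denotes the contraction of the tails, and $E_0$ is again called the core. Over $R$ this map factors into a tower
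$$E\to\dots\to E_2\to E_1\to E_0,$$
where $E_i$ is obtained by contracting the components of $E_k$ of depth greater than $i$. The tower is compatible with isomorphisms and with local homomorphisms $R\to R'$, see \S\ref{contrsec}.

\section{The model and the $\Gamma$-action}\label{modelsec}

\subsection{Definitions}

\subsubsection{The model $\cX(p)$}
We write points of $\ocM_{1,\Gamma}$ as $(E,\sigma)$, where $\sigma=(\sigma_\gamma)_{\gamma\in\Gamma}$ are the marked sections. The modular curve $Y(p)$ is the locally closed substack on which $E$ is smooth and $\sigma$ is a homomorphism to the elliptic curve $(E,\sigma_0)$. It is smooth over $\ZZ[1/p]$. Its closure $\cX=\cX(p)$ is therefore reduced and proper, and contains $Y(p)$ as a dense open substack. One gets the same closure from the compactification $X(p)$ of $Y(p)$ over $\ZZ[1/p]$.

\subsubsection{$\Gamma$-marked curves}
A curve $(E,\sigma)\in\ocM_{1,\Gamma}(S)$ is \emph{$\Gamma$-marked} if it carries an action of $\Gamma$ with $\gamma\sigma_\delta=\sigma_{\gamma+\delta}$. The action descends to the core, and we denote by $\ell(\gamma)\in E_0^\sm(S)$ the image of $\sigma_\gamma$. By stability, the sections $\ell(\gamma)$ meet every component of every fiber of $E_0$. The action is \emph{Picard invariant} if it is trivial on $\Pic^0_{E/S}$. It is then also trivial on the subgroup $\Pic^0_{E_0/S}$.

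\subsection{Picard invariance}

\subsubsection{Uniqueness of the action}
By the following lemma, a point of $\ocM_{1,\Gamma}$ admits at most one Picard invariant action.

\begin{lem}\label{piclem}
Let $h$ be an automorphism of a stable pointed genus-1 curve $E/S$ which fixes the marked sections. If $h$ is trivial on $E_0$ or on $\Pic^0_{E_0/S}$, then $h=1$.
\end{lem}
\begin{proof}
The automorphism scheme is unramified, so we may assume that $S$ is a geometric point. Each tail contains a marked point, so $h$ preserves it and fixes its point of attachment. Stable pointed curves of genus 0 have no automorphisms, hence $h$ is trivial on the tails. This settles the first case. Each component of the core contains a marked point or a point of attachment $e$, and $h(e)=e$. A smooth point $y$ of $E_0$ on the same component is determined by the class of $\cO(y-e)$ in $\Pic^0(E_0)$. So in the second case $h(y)=y$, and $h$ is trivial on $E_0$.
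\end{proof}

\subsubsection{The group law on the core}\label{groupsec}
Let $(E,\sigma)$ be $\Gamma$-marked and Picard invariant. Since $\Gamma$ is transitive on the components of the fibers of $E_0$, the theorem quoted in \S\ref{drsec} makes $E_0$ a generalized elliptic curve with origin $\ell(0)$ on which $\gamma$ acts as translation by $\ell(\gamma)$. In particular, $\ell$ is a homomorphism.

No other structure of generalized elliptic curve makes $\ell$ a homomorphism. Indeed, in any such structure the translation by $\ell(\gamma)$ is trivial on $\Pic^0$ and permutes the sections $\ell(\delta)$ as $\gamma$ does. It equals $\gamma$ by Lemma~\ref{piclem}, applied locally to $E_0$ with one $\ell(\delta)$ marked on each component, so the uniqueness in \S\ref{drsec} applies.

\subsubsection{The action over $\cX$}
Since $\cX$ is a stack and is not yet known to be normal, extending the translations requires an argument.

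\begin{lem}\label{extlem}
The universal curve $(E,\sigma)$ over $\cX$ is $\Gamma$-marked and Picard invariant.
\end{lem}
\begin{proof}
Fix $\gamma\in\Gamma$. The isomorphisms from $(E,(\sigma_\delta))$ to $(E,(\sigma_{\gamma+\delta}))$ are represented by a finite unramified morphism $I\to\cX$. Translation by $\sigma_\gamma$ is a section over $Y(p)$; let $J\subseteq I$ be its reduced closure. The tautological automorphism of $E_J$ is trivial on $\Pic^0$ over a dense open part of $J$, and hence over all of $J$, because $\Pic^0$ is smooth and separated. By Lemma~\ref{piclem}, each geometric fiber of $J\to\cX$ has at most one point. So this finite unramified map is a closed immersion. It is dominant and $\cX$ is reduced, hence $J=\cX$. Thus the translations extend over $\cX$, and they form an action by density.
\end{proof}

\section{Curves over a local base}\label{localsec}

\subsection{The chart of a rational component}

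\subsubsection{Notation}\label{chartsec}
Let $E$ be a prestable genus-1 curve over $R$ and let $Z$ be a component of $E_k$ of depth $i+1$. Then $Z\cong\PP^1_k$ is the fiber of $E_{i+1}\to E_i$ over a smooth point $o$ of the closed fiber. Set
$$\cO_o=\cO_{E_i,o},\qquad V=E_{i+1}\times_{E_i}\Spec(\cO_o).$$
Choose a section $\tau\in E_{i+1}^\sm(R)$ which meets $Z$, and a generator $x\in\cO_o$ of the ideal of its image in $E_i$.

\begin{lem}\label{chartlem}
There is an $\cO_o$-morphism $t=u/v\colon V\to\PP^1_{\cO_o}$ with $t(\tau)=0$ which identifies $V$ with the closed subscheme $V_\pi=\{xv=\pi u\}$ for some $\pi\in m$. It is unique up to replacing $t$ by $at$ with $a\in R^\times$.
\end{lem}
\begin{proof}
Such a $t$ has zero divisor $\tau$. So $s=1/t$ is a section of $\cO_V(\tau)$ which generates this sheaf along $\tau$ and satisfies $xs\in R$. Let us find all such $s$. Since $H^0(V,\cO_V)=\cO_o$ and $H^1(V,\cO_V)=0$, we have an exact sequence
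$$0\to\cO_o\to H^0(V,\cO_V(\tau))\to N\to 0,$$
where $N=\tau^*\cO_V(\tau)$ is free of rank one over $R$ and is killed by $x$. If $s$ lifts a given generator of $N$, then $xs\in\cO_o=R\oplus x\cO_o$, and adding $f\in\cO_o$ to $s$ adds $xf$ to $xs$. As $x$ is not a zero divisor in $\cO_o$, exactly one lift has $xs\in R$. Thus $s$ exists and is unique up to $R^\times$.

Set $\pi=xs$. The sections $u=1$ and $v=s$ generate $\cO_V(\tau)$ and define a proper morphism $V\to V_\pi$ of finite presentation. The closed fiber $V_k$ is the transversal union of $Z$ and $\Spec(\cO_o\otimes_Rk)$. At the node $s$ is regular and $x$ vanishes, so $\pi\in m$. Hence $s$ vanishes on the second branch, while on $Z$ it has degree one. Therefore $V_k$ maps isomorphically onto $\{xv=0\}$. It follows that $V\to V_\pi$ is finite, that it is a closed immersion by Nakayama's lemma, and that it is an isomorphism because $V$ is flat over $R$.
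\end{proof}

On the open part $v\ne0$ of $V$ we have $x=\pi t$, and $\Omega_{V/R}$ is freely generated by $dt$. This part contains every point of $Z$ except the node $t=\infty$. We denote the vector field dual to $dt$ by $\partial_t$.

\subsection{Scaled vector fields}

\subsubsection{Definition}
We recall the definition from \cite[\S4.2]{Tem}. A \emph{smoothing} of $E/R$ is a surjection $A\to R$ from a reduced strictly henselian local ring, together with a prestable lift $\cE/A$ of $E$ whose generic fibers are smooth. This covers the strict localizations of the integral smoothings used in \cite{Tem}. Smoothings exist because the stack of prestable curves is smooth over $\ZZ$ and smooth curves are dense in it.

The dualizing sheaf of $\cE_0$ is trivial. The vector field $\partial$ on $\cE_0^\sm$ dual to a generator is translation invariant on the generic fibers. Let $K$ be the total ring of fractions of $A$, and let $Z$ be a component of $E_k$ with generic point $\veps$. A \emph{scaled vector field} $\partial_Z$ is the restriction to $E$ of a generator of $T_{\cE/A,\veps}$ of the form $a\partial$ with $a\in K^\times$.

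Since $A\to\cO_{\cE,\veps}$ is faithfully flat, $K\cap\cO_{\cE,\veps}^\times=A^\times$. So for a given smoothing, $\partial_Z$ is unique up to $R^\times$ if it exists. If $Z$ lies in the core we can take $a=1$, and $\partial_Z$ is dual to a generator of $\omega_{E_0/R}$. The other components are handled by recursion.

\begin{lem}\label{fieldlem}
In the notation of \S\ref{chartsec}, let $W$ be the component of depth $i$ which contains $o$. For any smoothing, $\partial_W$ generates $T_{E_i/R}$ at $o$, and
$$\partial_Z=\partial_W(x)\,\partial_t$$
is a scaled vector field. In particular, up to $R^\times$ scaled vector fields are independent of the smoothing and compatible with local homomorphisms $R\to R'$, and those of depth at most $i$ depend only on $E_i$.
\end{lem}
\begin{proof}
The tower, the section $\tau$ and the function $x$ lift to the smoothing, and so does $t$ by Lemma~\ref{chartlem}. Hence we may assume that $A=R$. The generic fibers are smooth, so $\pi$ lies in no minimal prime and is not a zero divisor. We use induction on the depth, starting from the core. Thus $\partial_W\in K^\times\partial$ and $\partial_W(x)\in\cO_o^\times$. From $dx=\pi\,dt$ we get $\partial_W(x)\partial_t=\pi\partial_W\in K^\times\partial$. This field generates $T_{E_{i+1}/R}$ at every point of $Z$ except the node, which proves the formula and continues the induction. The last assertions follow from the formula.
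\end{proof}

\subsection{Marked points}

\subsubsection{Stabilizers}
Now let $(E,\sigma)$ be $\Gamma$-marked over $R$. The action descends to each $E_i$, and we still write $\sigma_\gamma$ for the induced sections of $E_i^\sm$. Let $o_i\in E_i(k)$ be the point on $\sigma_0$ and let $H_i\subseteq\Gamma$ be its stabilizer. Thus $H_0\supseteq H_1\supseteq\dots$, and $\gamma\in H_i$ if and only if $\sigma_\gamma$ passes through $o_i$.

\begin{lem}\label{layerlem}
If $H_i=0$, then $E=E_i$. Otherwise $H_{i+1}\ne H_i$, and on the closed fiber $E_{i+1}\to E_i$ contracts one line to each point of the orbit $\Gamma o_i$ and nothing else.
\end{lem}
\begin{proof}
The marked points of $E_k$ lie over $\Gamma o_i$, with $|H_i|$ of them over each point. A fiber of $E_k\to(E_i)_k$ is a point or a rational tree, and by stability it is a tree exactly when it contains at least two marked points. The root of such a tree has at least two special points besides its point of attachment, and each of them is the image in $E_{i+1}$ of a marked point. This gives $H_{i+1}\ne H_i$.
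\end{proof}

\subsubsection{The slope}\label{slopesec}
Assume that $H_i\ne0$ and apply Lemma~\ref{chartlem} with $o=o_i$ and $\tau=\sigma_0$. For $\gamma\in H_i$ we obtain elements $x_\gamma=x(\sigma_\gamma)$ and $t_\gamma=t(\sigma_\gamma)$ of $R$ with
\begin{equation}\label{xteq}
x_\gamma=\pi t_\gamma.
\end{equation}
We have $t_\gamma\in m$ if and only if $\gamma$ lies in the proper subgroup $H_{i+1}$. Therefore
\begin{equation}\label{uniteq}
\text{every basis of $H_i$ contains an element $\gamma$ with $t_\gamma\in R^\times$.}
\end{equation}
The group $H_i$ is cyclic unless $i=0$ and $H_0=\Gamma$. In that case we define the \emph{slope} of $(E,\sigma)$ to be
$$\lam=[t_{\gamma_1}:t_{\gamma_2}]\in\PP^1(R).$$
It depends on the coordinate $x$ on $E_0$ but not on the choice of $t$, and it is compatible with local homomorphisms $R\to R'$.

\section{The modular description of $\cX(p)$}\label{mainsec}

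\subsection{The functor}

\subsubsection{The two conditions}
Following \cite[\S4]{Tem}, let $M=(\ocM_{1,\Gamma})^{\Gamma,\flat,\phi_p}$ be the full subcategory of $\ocM_{1,\Gamma}$ whose $S$-points are the $\Gamma$-marked curves satisfying the following conditions.
\begin{itemize}
\item[$(\flat)$] The action is Picard invariant, and over each strict local ring of $S$ the stabilizer of each component $Z$ of the closed fiber preserves $\partial_Z$.
\item[$(\phi_p)$] The homomorphism $\ell$ of \S\ref{groupsec} is a Drinfeld level structure, that is, $\sum_{\gamma}\ell(\gamma)=E_0^\sm[p]$ as Cartier divisors on $E_0^\sm$.
\end{itemize}
For such a curve the singular fibers of $E_0$ are $p$-gons. Indeed, their component groups are cyclic quotients of $\Gamma$, and they are non-trivial because $E_0^\sm[p]$ has rank $p^2$. So $(E_0,\ell)$ is a point of the Katz--Mazur model $\tilcX=\tilcX(p)$, see \S\ref{kmsec}.

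\begin{lem}\label{inclem}
For every scheme $S$ one has $\cX(S)\subseteq M(S)$.
\end{lem}
\begin{proof}
Lemma~\ref{extlem} provides a Picard invariant action on the universal curve over $\cX$. The two sides of $(\phi_p)$ are closed in $E_0^\sm$, flat over $\cX$ and equal over the schematically dense $Y(p)$, so they are equal. Over a strict local ring of $\cX$ the universal curve is its own smoothing, and $\Gamma$ acts on the generic fibers by translations. Hence $\partial_Z=a\partial$ is preserved by the stabilizer of $Z$. By Lemma~\ref{fieldlem} this property passes to any $S\to\cX$.
\end{proof}

\subsection{Rigidity}

\subsubsection{Reconstruction from the core}
The next lemma is the main step of the proof.

\begin{lem}\label{keylem}
Let $(E,\sigma)$ and $(E',\sigma')$ be points of $M(R)$, and identify their images in $\tilcX(R)$ by an isomorphism $f_0$. If $H_0=\Gamma$, assume that their slopes with respect to the same coordinate $x$ are equal. Then $f_0$ lifts to a unique isomorphism $(E,\sigma)\to(E',\sigma')$.
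\end{lem}
\begin{proof}
Uniqueness follows from Lemma~\ref{piclem}. For existence we construct successive lifts $f_i\colon E_i\to E'_i$ which are $\Gamma$-equivariant isomorphisms and take $\sigma_0$ to $\sigma'_0$, hence each $\sigma_\gamma$ to $\sigma'_\gamma$. The map $f_0$ has these properties because $\Gamma$ acts on the cores by translations.

Suppose that $f_i$ is given and use it to identify $E_i$ with $E'_i$. The two curves then have the same $o=o_i$ and $H=H_i$. If $H=0$, we are done by Lemma~\ref{layerlem}. Otherwise choose a basis $\Lambda$ of $H$ and a coordinate $x$ at $o$; if $H=\Gamma$, take $\Lambda=\{\gamma_1,\gamma_2\}$ and the given $x$. Let $(V,t,\pi)$ and $(V',t',\pi')$ be the resulting charts.

\emph{The charts agree.} By \eqref{uniteq}, the tuples $(t_\gamma)_{\gamma\in\Lambda}$ and $(t'_\gamma)_{\gamma\in\Lambda}$ define points of $\PP^{|\Lambda|-1}(R)$. These points are equal, trivially if $|\Lambda|=1$ and by assumption if $|\Lambda|=2$. Rescale $t'$ so that $t_\gamma=t'_\gamma$ for $\gamma\in\Lambda$. Then $\pi=\pi'$ by \eqref{xteq} and \eqref{uniteq}, so setting $t=t'$ identifies $V$ with $V'$ over $\cO_o$. Under this identification $\sigma_\gamma=\sigma'_\gamma$ for $\gamma\in\Lambda\cup\{0\}$, since these sections have the same image in $E_i$ and the same value of $t$. By Lemma~\ref{fieldlem}, both curves have the scaled vector field $\partial_Z=\partial_W(x)\partial_t$ on the line $Z$ over $o$.

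\emph{The actions agree.} We now have two actions of $H$ on $V$ which lift the same action on $\cO_o$. Let $\gamma\in\Lambda$ act by $g$ and $g'$. Both take $\sigma_0$ to $\sigma_\gamma$, so $h=g^{-1}g'$ is an $\cO_o$-automorphism of $V$ which fixes $\sigma_0$. By the uniqueness in Lemma~\ref{chartlem}, $h^*t=at$ with $a\in R^\times$. Hence $h$ multiplies the form $dt/\partial_W(x)$ dual to $\partial_Z$ by $a$. But $g$ and $g'$ preserve this form by $(\flat)$, so $a=1$ and $h=1$. Since $\Lambda$ generates $H$, the isomorphism $V\to V'$ is $H$-equivariant.

\emph{Gluing.} Let $\delta$ run through representatives of $\Gamma/H$. The sections $\sigma_\delta$ of $E_i$ are pairwise disjoint, and the equation $xv=\pi u$ shows that $E_{i+1}\to E_i$ and $E'_{i+1}\to E_i$ are isomorphisms away from them. The isomorphism $V\to V'$ spreads out over a neighborhood of $\sigma_0$. Its translates by the $\delta$ glue with the identity on the complement of the sections to an $E_i$-isomorphism $f_{i+1}\colon E_{i+1}\to E'_{i+1}$. It takes $\sigma_0$ to $\sigma'_0$, and it is $\Gamma$-equivariant because $V\to V'$ is $H$-equivariant.
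\end{proof}

\subsection{Main results}

\subsubsection{Points of the blowup}\label{blowsec}
Let $\Sigma\subset\tilcX$ be the reduced supersingular locus, which is given by $\ell=0$, and let $\cB\to\tilcX$ be the blowup along $\Sigma$. Over a strict local ring $\widetilde A$ of $\tilcX$ at a point of $\Sigma$, fix a coordinate $x$ along the origin of the universal curve. By \S\ref{kmsec}(2) the elements $x_j=x(\ell(\gamma_j))$, $j=1,2$, are regular parameters of $\widetilde A$. So over $\widetilde A$ the blowup is the subscheme of $\PP^1$ given by
\begin{equation}\label{bloweq}
x_1T_2=x_2T_1.
\end{equation}

Fix $\xi\in\tilcX(R)$ and let a subscript $\xi$ denote the groupoid of lifts of $\xi$. If the closed point of $\xi$ is not in $\Sigma$, then $\cB(R)_\xi$ is a single point. Otherwise $\xi$ factors through a local homomorphism $\widetilde A\to R$, and $\cB(R)_\xi$ is the set of solutions of \eqref{bloweq} in $\PP^1(R)$. By \eqref{xteq} the slope of any curve in $M(R)_\xi$ is such a solution. In both cases, Lemma~\ref{keylem} says that $M(R)_\xi$ is equivalent to a set and that we have an injection
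\begin{equation}\label{injeq}
M(R)_\xi\into\cB(R)_\xi.
\end{equation}

\subsubsection{Main theorem}
We can now prove the main theorem of \cite[\S4.3]{Tem}.

\begin{theor}[Temkin]\label{mainth}
For every prime $p$ the following holds.

(i) One has $\cX(p)=(\ocM_{1,\Gamma})^{\Gamma,\flat,\phi_p}$ as substacks of $\ocM_{1,\Gamma}$.

(ii) The stack $\cX(p)$ is regular and $\cX(p)\setminus Y(p)$ is an snc divisor. It consists of $p+1$ horizontal Tate divisors, $p+1$ vertical Igusa curves, and one line $\PP^1_\lam$ over each supersingular point.

(iii) The core of the universal curve over $\cX(p)$ is a generalized elliptic curve with a Drinfeld level structure. The resulting morphism $\cX(p)\to\tilcX(p)$ is the blowup at the supersingular points.
\end{theor}
\begin{proof}
We begin with (iii). Lemma~\ref{inclem} gives the first assertion and the morphism $\cX\to\tilcX$. Let $A$ be a strict local ring of $\cX$ at a point over $\Sigma$. By \eqref{xteq} and \eqref{uniteq} we have $(x_1,x_2)A=\pi A$, and $\pi$ is not a zero divisor because $A$ is reduced and the generic fibers are smooth. So $\cX\to\tilcX$ lifts uniquely to a morphism $b\colon\cX\to\cB$, which is given over $A$ by the slope. Since slopes are compatible with local homomorphisms, $b$ induces the composition
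\begin{equation}\label{compeq}
\cX(R)_\xi\subseteq M(R)_\xi\into\cB(R)_\xi
\end{equation}
for all $R$ and $\xi$. Thus $b$ is fully faithful on $R$-points. Taking for $R$ an algebraically closed field or the dual numbers over it, we see that $b$ is representable and that each non-empty geometric fiber is one reduced point. Since $b$ is proper, it is a closed immersion. Its image contains $Y(p)$, which is dense in the reduced stack $\cB$. So $b$ is an isomorphism.

(i) The composition \eqref{compeq} is now bijective, hence $\cX(R)=M(R)$ for all $R$. A morphism $S\to\ocM_{1,\Gamma}$ factors through the closed substack $\cX$ as soon as it does so on all strict local rings of $S$. Therefore $M(S)\subseteq\cX(S)$ for every $S$, and the opposite inclusion is Lemma~\ref{inclem}.

(ii) The blowup of the regular stack $\tilcX$ at finitely many reduced closed points is regular. Away from $\Sigma$ its boundary is described by \S\ref{kmsec}(3) and (4). At a point of $\Sigma$, the Igusa curve attached to the subgroup generated by $\gamma=n_1\gamma_1+n_2\gamma_2\ne0$ is the zero locus of $x(\ell(\gamma))$. Since $\ell$ is a homomorphism,
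$$x(\ell(\gamma))\equiv n_1x_1+n_2x_2\pmod{(x_1,x_2)^2}.$$
So the $p+1$ Igusa curves are regular at this point and have distinct tangents. Their strict transforms are disjoint and meet the exceptional line transversally at the points of $\PP^1(\FF_p)$.
\end{proof}

\begin{rem}\label{wordingrem}
Our wording differs from that of \cite{Tem} in two places.

(i) There $\cX(p)$ is called a scheme. It has to be understood as a stack: at a geometric point over $\Sigma$, negation on the core extends by the identity on the tail to an automorphism of the marked curve.

(ii) There the $p+1$ Tate divisors are listed among the irreducible components of the boundary. They are irreducible for $p\le3$. For $p\ge5$ each of them is a disjoint union of $(p-1)/2$ cusps, see \S\ref{kmsec}(4).
\end{rem}

\appendix

\section{Classical results}

\subsection{Prestable curves}

\subsubsection{Moduli}
The stack $\ocM_{1,n}$ is a smooth and proper Deligne--Mumford stack over $\ZZ$, see \cite{Knu}. In particular, its isomorphism schemes are finite and unramified. For a prestable curve $E/S$, the functor $\Pic^0_{E/S}$ is a smooth separated $S$-scheme \cite[Theorem~9.4/1]{BLR}.

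\subsubsection{Contractions}\label{contrsec}
Let $C$ be a prestable curve over $R$. Choose disjoint rational trees in $C_k$, each meeting the rest of $C_k$ in one node. Their contraction extends, uniquely up to a unique isomorphism, to a morphism $c\colon C\to C'$ of prestable $R$-curves. One has $c_*\cO_C=\cO_{C'}$ and $R^1c_*\cO_C=0$ after any base change. See \cite[Tag~0E7B]{SP}.

It follows that $c$ is an isomorphism over the open set where its fibers are finite, that automorphisms preserving the chosen trees descend to $C'$, and, by the projection formula, that $c^*$ is injective on Picard functors. When all tails of a genus-1 curve are contracted, $C'$ has trivial dualizing sheaf \cite[II.1]{DR} and $c$ is the contraction of the tails on every fiber. By uniqueness these local contractions glue to give $E\to E_0$ over any base.

\subsection{Generalized elliptic curves}

\subsubsection{Group laws}\label{drsec}
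Let $C/S$ be a prestable genus-1 curve without tails and let $e\in C^\sm(S)$. Assume that a finite abelian group $G$ acts on $C$, trivially on $\Pic^0_{C/S}$ and transitively on the components of each geometric fiber. Then $C$ has a unique structure of generalized elliptic curve with origin $e$ in which each $g\in G$ acts as translation by $g(e)$, see \cite[Th\'eor\`eme~II.3.2]{DR}. On any generalized elliptic curve, translations are trivial on $\Pic^0$ and $C^\sm[p]$ is flat over $S$, see \cite[II.1]{DR} or \cite[\S2.1]{Ces}.

\subsubsection{The Katz--Mazur model}\label{kmsec}
The stack $\tilcX(p)$ classifies generalized elliptic curves whose singular fibers are $p$-gons, equipped with a Drinfeld level structure $\ell$. We use the following facts.
\begin{itemize}
\item[(1)] It is a regular two-dimensional Deligne--Mumford stack, proper and flat over $\ZZ$, in which $Y(p)$ is open and dense. See \cite[Theorem~5.1.1]{KM}, and \cite{Con} or \cite[Chapter~4]{Ces} for the cusps.
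\item[(2)] The points with $\ell=0$ are the supersingular points in characteristic $p$. At such a point, if $x$ is a coordinate along the origin, then $x(\ell(\gamma_1))$ and $x(\ell(\gamma_2))$ generate the maximal ideal \cite[\S5.4]{KM}.
\item[(3)] The reduced $\FF_p$-fiber is the union of $p+1$ smooth irreducible Igusa curves $\Ig_L$, indexed by the subgroups $L\subset\Gamma$ of order $p$. The support of $\Ig_L$ is the locus $\ell(L)=0$, so these curves meet only at the supersingular points \cite[Chapter~12 and Theorem~13.7.6]{KM}.
\item[(4)] The cusps are disjoint horizontal divisors, indexed by the surjections $\Gamma\to\ZZ/p\ZZ$ up to sign. The completion of the coarse space along each of them is $\ZZ[\zeta_p][[q^{1/p}]]$, see \cite[\S\S10.8--10.9]{KM}. Near the cusps the stack equals its coarse space if $p>2$, and is a $\ZZ/2\ZZ$-gerbe over it if $p=2$. Hence the cusps are regular and meet the Igusa curves transversally. The \emph{Tate divisor} attached to $L$ is the union of the cusps indexed by surjections with kernel $L$.
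\end{itemize}

\end{document}
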